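\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\swapnumbers
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lemma}[Theo]{Lemma}
\newtheorem{Cor}[Theo]{Corollary}
\theoremstyle{definition}
\newtheorem{Defn}[Theo]{Definition}

\newcommand{\Oa}{\mathit\Omega}
\newcommand{\GaA}{\mathit\Gamma_{\!A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\mmod}{\operatorname{mod}}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}

\title{Oriented cycles and the depth of composites of irreducible maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Irreducible maps; Jacobson radical; depth; sectional paths; bypasses; directing modules; Auslander-Reiten quiver.}

\subjclass[2020]{16G10, 16G70}

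\begin{abstract}
A non-zero composite of $n$ irreducible maps between indecomposable modules over an artin algebra may have depth greater than $n$. We show that the jump is governed by the oriented cycles of the Auslander-Reiten quiver. In a convex subquiver with no oriented cycle of length less than $c$, the depth is either $n$ or at least $n+c$, and this bound is attained for every $c\ge 3$. In particular, the depth is $n$ or infinite in every acyclic component, whether or not parallel paths have the same length. Over a perfect field, only the cycles meeting the given path need to be excluded. It follows that, over such a field, a non-zero composite of $n$ irreducible maps between directing modules has depth exactly $n$.
\end{abstract}

\maketitle

\section*{Introduction}

Consider a composite $h$ of $n$ irreducible maps between indecomposable modules over an artin algebra $A$. It lies in the $n$-th power of the radical of $\mmod A$, and Igusa and Todorov proved that it lies in no higher power if the underlying path in the Auslander-Reiten quiver $\GaA$ is sectional; see \cite[(13.3)]{IT2}. For other paths, $h$ may be non-zero and still have depth greater than $n$. Deciding when this happens is a long-standing problem, usually approached through Liu's degrees of irreducible maps; see \cite{Liu}. The case $n=2$ was settled by Chaio, Coelho and Trepode in \cite{CCT}, and the possible sizes of the jump have been examined in \cite{AC,CGS,ChC}. Over a perfect field, Chaio, Le Meur and Trepode showed that every jump comes from a zero composite of irreducible maps, by adding maps of the radical square to its factors; see \cite{CLT1,CLT2}.

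\medskip

Up to the infinite radical, such perturbations are carried by longer paths of $\GaA$ parallel to an arrow. These have two sources, namely oriented cycles and sectional bypasses. Accordingly, the known necessary condition for a jump, obtained in the standard case, is that $\GaA$ contain an oriented cycle \emph{or} a bypass; see \cite{CT}, and also \cite[Section 3]{CG}. This disposes of the representation-directed algebras, which have no bypass; see \cite{CHR,CG}. It leaves undecided the acyclic components in general, and even the preprojective ones. Indeed, these may contain bypasses, and a minimal zero composite may run through a bypassed arrow.

\medskip

We show that sectional bypasses never produce a jump, so that a finite jump is bounded below by the lengths of the oriented cycles. The key step is a description of the zero composites running through a bypassed arrow; see (\ref{key}). From it we deduce, for an arbitrary artin algebra, that in a convex subquiver of $\GaA$ with no oriented cycle of length less than $c$ the depth of $h$ is $n$ or at least $n+c$; see (\ref{main}). This answers the question for all generalized standard acyclic components; see (\ref{acyclic}). The proof does not use the well-behaved functors of \cite{CLT2}, whose construction needs a perfect base field. When the base field is perfect, it is enough to exclude the cycles through the modules of the given path; see (\ref{local}). As a result, every non-zero composite of $n$ irreducible maps between directing modules has depth $n$; see (\ref{directing}). We do not know whether perfectness can be dropped from these last two statements.

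\section{Preliminaries}

We gather here our conventions and the standard facts on which the paper rests.

\subsection{\sc Module category.}\label{modcat} Let $A$ be an artin algebra, $\mmod A$ the category of finitely generated left $A$-modules, and $\ind A$ a complete set of non-isomorphic indecomposable modules. Maps are composed from right to left, and $\ell(X)$ is the length of $X$. For $X\in\ind A$, we put $D_X=\End(X)/\rad(X,X)$. The \emph{depth} of a map $f\colon X\to Y$ is the supremum of the $n$ such that $f\in\rad^n(X,Y)$; see \cite{CL}.

Let $X,Y\in\ind A$. Then $\rad^n(X,Y)=\rad^\infty(X,Y)$ for large $n$. Moreover, for $n\ge1$, every map in $\rad^n(X,Y)$ is, modulo $\rad^{n+1}(X,Y)$, a sum of composites of $n$ irreducible maps between indecomposable modules; see \cite[(V.7)]{ARS}. A module in $\ind A$ is \emph{directing} if it lies on no cycle of non-zero radical maps between indecomposable modules.

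\subsection{\sc Auslander-Reiten quiver.}\label{ARq} We disregard the valuation of $\GaA$, so that an arrow is determined by its end-points, and we write $\tau$ and $\tau^-$ for the translations. There are no loops. An arrow $X\to Y$ is \emph{monic} if $\ell(X)<\ell(Y)$, and \emph{epic} otherwise. The source of a monic arrow is not injective. A full subquiver is \emph{convex} if it contains every path between two of its vertices, and \emph{generalized standard} if $\rad^\infty$ vanishes between its modules.

A \emph{composite along} a path of $\GaA$ is a composite of irreducible maps, one for each arrow of the path. A path $Z_0\to\cdots\to Z_n$ is \emph{sectional} if $Z_{i}\ne\tau Z_{i+2}$ for $0\le i\le n-2$. Every composite along such a path has depth $n$; see \cite[(13.3)]{IT2}.

\subsection{\sc Radical layers.}\label{layers} Put $\cG^n(X,Y)=\rad^n(X,Y)/\rad^{n+1}(X,Y)$ for $n\ge 0$, and $\cG^{-1}=0$. These groups form a graded category $\cG$. The class in $\cG^1$ of a radical map $f$ is written $\bar f$, and so is the class in $\cG^n$ of a composite $f$ along a path of length $n$.

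Let $Y\in\ind A$, and let $\pi_a\colon X_a\to Y$ be the components of a minimal right almost split map, with $X_a\in\ind A$. The $\bar\pi_a$ with $X_a=X$ form a right $D_X$-basis of $\cG^1(X,Y)$, and all choices of such bases occur. If $Y$ is not projective, let $\iota_a\colon\tau Y\to X_a$ be the components of the kernel. The $\bar\iota_a$ with $X_a=X$ form a left $D_X$-basis of $\cG^1(\tau Y,X)$. By the theorem of Igusa and Todorov on radical layers \cite{IT1}, the sequence
$$\cG^{n-1}(W,\tau Y)\xrightarrow{\;(\bar\iota_a)\;}{\textstyle\bigoplus_a}\,\cG^{n}(W,X_a)\xrightarrow{\;(\bar\pi_a)\;}\cG^{n+1}(W,Y)\longrightarrow0$$
is exact for all $W$ and $n\ge0$, where the first term is zero if $Y$ is projective. The dual statement holds for minimal left almost split maps.

\subsection{\sc Mesh relations.}\label{mesh} Let $\cT$ be the tensor category of the bimodules $\cG^1(X,Y)$ over the division rings $D_X$, for $X,Y\in\ind A$. A pure tensor along a path is called a \emph{monomial}. With the above notation and $Z=\tau Y$, put
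$$\mu_Z={\textstyle\sum_a}\,\bar\pi_a\otimes\bar\iota_a\in\cT^2(Z,Y).$$
Endomorphisms of $Z$ extend to the almost split sequence. This gives an isomorphism $d\mapsto d'$ from $D_Z$ to $D_{Y}$ with $\mu_Zd=d'\mu_Z$.

The canonical functor $\cT\to\cG$ is full, and its kernel is the ideal generated by the $\mu_Z$. Indeed, let $x=\sum\bar\pi_a\otimes x_a$ be in the kernel. By (\ref{layers}), after subtracting an element of $\mu_Z\cT$ we may assume that all the $x_a$ are in the kernel, and induction on the degree applies.

\section{Bypasses}

This section determines how a composite running through a bypassed arrow can vanish in $\cG$. All our bypasses are sectional by definition; compare \cite{CHR}.

\begin{Defn}
A \emph{bypass} of an arrow $X\to Y$ of $\GaA$ is a sectional path
$$X=Z_0\to Z_1\to\cdots\to Z_k=Y$$
with $k\ge2$, $Z_1\ne Y$ and $Z_{k-1}\ne X$.
\end{Defn}

If $X$ is not injective, then $Z_1\to\cdots\to Z_k\to\tau^-X$ is a bypass of $Z_1\to\tau^-X$, called the \emph{forward rotation}. If $Y$ is not projective, then $\tau Y\to Z_0\to\cdots\to Z_{k-1}$ is a bypass of $\tau Y\to Z_{k-1}$, called the \emph{backward rotation}.

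The first two lemmas are a quantitative form of the argument of Crawley-Boevey, Happel and Ringel in \cite{CHR}.

\begin{Lemma}\label{shift}
Let $X\to Y$ be a monic arrow, and let $X=Z_0\to\cdots\to Z_j$ be a sectional path with $j\ge1$ and $Z_1\ne Y$. Then no $Z_i$ is injective, and the arrows $Z_{i+1}\to\tau^-Z_i$ with $i<j$ are monic. In particular, $\GaA$ has a path $Y\to\tau^-Z_0\to\cdots\to\tau^-Z_j$.
\end{Lemma}

\begin{proof}
Put $Y_0=Y$. Suppose that $Z_i\to Y_i$ is a monic arrow. Then $Z_i$ is not injective, and we put $Y_{i+1}=\tau^-Z_i$. If $i<j$, then $Z_{i+1}$ and $Y_i$ are distinct immediate successors of $Z_i$. Hence
$$\ell(Y_{i+1})\ge\ell(Z_{i+1})+\ell(Y_i)-\ell(Z_i)>\ell(Z_{i+1}),$$
and the statement follows by induction.
\end{proof}

\begin{Lemma}\label{parallel}
Let $X\to Y$ be an arrow such that neither $X$ nor $Y$ lies on an oriented cycle of length less than $c$. Then every path from $X$ to $Y$ of length $k$, with $2\le k\le c$, is a bypass.
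\end{Lemma}

\begin{proof}
By duality, we may assume that the arrow is monic. Let $Z_0\to\cdots\to Z_k$ be the path. If $Z_1=Y$ or $Z_{k-1}=X$, then $Y$ or $X$ lies on a cycle of length $k-1$, which is excluded. If the path is not sectional, take $j$ minimal with $Z_j=\tau Z_{j+2}$. Lemma \ref{shift} yields a cycle
$$Y\to\tau^-Z_0\to\cdots\to\tau^-Z_j=Z_{j+2}\to\cdots\to Z_k=Y,$$
again of length $k-1$.
\end{proof}

Rotating a bypass $Z_0\to\cdots\to Z_k$ in both directions as long as possible, we get a sectional path $(Z_j)_{j\in J}$, indexed by an interval $J$ of integers, which we call its \emph{helix}. Any $k+1$ consecutive terms of the helix form a bypass, and $Z_{j+k+1}=\tau^-Z_j$. If $J$ has a least element $j$, then $Z_{j+k}$ is projective.

The next two proofs use the passage from mesh to mesh familiar from the theory of degrees; see \cite[Section 1]{Liu}.

\begin{Lemma}\label{helix}
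Let $(Z_j)_{j\in J}$ be the helix of a bypass of a monic arrow $Z_0\to Z_k$.
\begin{enumerate}[$(1)$]
\item Every $j\ge0$ lies in $J$, and the arrow $Z_j\to Z_{j+k}$ is monic for $j\ge0$.
\item The $Z_j$ are pairwise distinct, and none of them is $\tau$-periodic.
\item If $j\in J$, and $g\in\cG^1(Z_j,Z_{j+1})$ and $v\in\cG^q(Z_{j+1},W')$ are non-zero, then $vg\ne0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Statement (1) follows by applying Lemma \ref{shift} to the successive rotations. It shows, for $j\ge0$, that the length of $\tau^{-kt}Z_j=Z_{j+k(k+1)t}$ increases strictly with $t$. So no module of the helix is $\tau$-periodic.

Suppose that $Z_a=Z_b$ with $a<b$. A composite along the resulting cycle is nilpotent, so by (\ref{ARq}) the powers of the cycle are not all sectional. Thus $Z_{b-1}=\tau Z_{a+1}$, that is, $Z_{a+1}=Z_{b+k}$. After $k+1$ such steps we find $\tau^-Z_a=\tau^{-k}Z_b=\tau^{-k}Z_a$, which is impossible since $k\ge2$. This proves (2).

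Assume that $vg=0$ in (3), with $q$ minimal over all $j\in J$. By the dual of (\ref{layers}), $v$ is obtained from a non-zero $v'\in\cG^{q-1}(\tau^-Z_j,W')$. Since $Z_{j+k}$ is an immediate successor of $Z_j$ distinct from $Z_{j+1}$, we have moreover $v'g'=0$ for some non-zero $g'\in\cG^1(Z_{j+k},Z_{j+k+1})$. This contradicts the choice of $q$.
\end{proof}

\begin{Lemma}\label{torsion}
Let $Z_0\to\cdots\to Z_k$ be a bypass, let $g_i\in\cG^1(Z_{i-1},Z_i)$ be non-zero, and let $u\in\cG^r(W,Z_0)$. If $g_k\cdots g_1u=0$, then $g_{k-1}\cdots g_1u=0$.
\end{Lemma}

\begin{proof}
Take a counterexample with $r$ minimal, and put $u_i=g_i\cdots g_1u$. So $u_k=0$, while $u_0,\dots,u_{k-1}$ are non-zero. By (\ref{layers}), $Z_k$ is not projective and $u_{k-1}=t_ky_k$, where $t_k\in\cG^1(\tau Z_k,Z_{k-1})$ and $y_k\in\cG^{r+k-2}(W,\tau Z_k)$. Since $Z_0\ne Z_{k-1}$, we also get $g'_ky_k=0$ for some non-zero $g'_k\in\cG^1(\tau Z_k,Z_0)$.

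Let $1\le i<k$, and suppose that $u_i=t_{i+1}y_{i+1}$ with $t_{i+1}\in\cG^1(\tau Z_{i+1},Z_i)$. As $Z_{i-1}\ne\tau Z_{i+1}$, we may apply (\ref{layers}) to the relation $g_iu_{i-1}-t_{i+1}y_{i+1}=0$. Thus $Z_i$ is not projective, and
$$u_{i-1}=t_iy_i,\qquad y_{i+1}=g'_iy_i,$$
with $y_i\in\cG^{r+i-2}(W,\tau Z_i)$, $t_i\in\cG^1(\tau Z_i,Z_{i-1})$ and $0\ne g'_i\in\cG^1(\tau Z_i,\tau Z_{i+1})$.

In the end, $y_1$ has degree $r-1$ and satisfies $g'_{k-1}\cdots g'_1y_1=y_k\ne0$ and $g'_k\cdots g'_1y_1=0$. Now $\tau Z_1\to\cdots\to\tau Z_k\to Z_0$ is a bypass, being the $k$-th backward rotation of the given one. This contradicts the choice of $r$.
\end{proof}

We need a grading of $\cG$ which plays the role of the orbit graph in \cite{BG}. For an arrow $\alpha\colon X\to Y$ with $Y$ not projective, let $\sigma\alpha$ be the arrow $\tau Y\to X$. Let $G$ be the group with a generator $[\alpha]$ for each arrow $\alpha$ of $\GaA$ and with the relations $[\alpha][\sigma\alpha]=1$. The \emph{weight} of a path with successive arrows $\alpha_1,\dots,\alpha_n$ is $[\alpha_n]\cdots[\alpha_1]$. Weights define a $G$-grading of $\cT$ in which each $\mu_Z$ has weight $1$. By (\ref{mesh}), they define a $G$-grading of $\cG$, and the word \emph{homogeneous} will refer to it. The class of a composite along a path is homogeneous.

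\begin{Lemma}\label{weight}
Let $p$ be a non-trivial sectional path containing no $\tau$-periodic module. Any path with the same source, length and weight as $p$ has the same first arrow as $p$.
\end{Lemma}

\begin{proof}
The group $G$ is a free product of cyclic groups, infinite or of order two, one for each $\sigma$-orbit of arrows. We have $[\beta]=[\alpha]$ exactly when $\beta=\sigma^{e}\alpha$ for some even $e$, and $[\beta]=[\alpha]^{-1}$ exactly when this holds for some odd $e$.

Let $\alpha\colon X\to Y$ and $\beta\colon Y\to Z$ be consecutive arrows of $p$. If $\beta=\sigma^{2i-1}\alpha$, then $Y=\tau^iY$. So $i=0$ and $X=\tau Z$, which is absurd. The weight of $p$ is therefore given by a reduced word, and this is the only word of its length representing it. Hence the first arrows of the two paths have the same class in $G$. They start at the same module, which is not $\tau$-periodic, so they coincide.
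\end{proof}

The following statement is the key to the paper. Its proof is modelled on the free differential calculus of Fox \cite{Fox}.

\begin{Prop}\label{key}
Let $X\to Y$ be an arrow, and let $b$ be a composite along one of its bypasses. Suppose that $vfu=0$, where $u\in\cG^r(W,X)$, $0\ne f\in\cG^1(X,Y)$, and $v\in\cG^q(Y,W')$ is homogeneous, with $W,W'\in\ind A$.
\begin{enumerate}[$(1)$]
\item If the arrow is monic and $v\ne0$, then $\bar bu=0$.
\item If the arrow is epic and $u\ne0$, then $v\bar b=0$.
\end{enumerate}
In all cases, $v\bar bu=0$.
\end{Prop}

\begin{proof}
We shall prove (1) for $u$ homogeneous and $v$ arbitrary. The dual of this assertion is (2), and (1) as stated follows by decomposing $u$ into homogeneous components. The last assertion is then immediate.

Let $u\ne0$ have weight $\gamma_0$, and let $(Z_j)_{j\in J}$ be the helix of the bypass, with $Z_0=X$ and $Z_k=Y$. Define $\gamma_j\in G$, for $j\in J$, by $\gamma_{j+1}=[Z_j\to Z_{j+1}]\gamma_j$. Put $n=q+r+1$ and
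$$N_j=\cG(Z_{j+k},W')\otimes\cG^1(Z_j,Z_{j+k})\otimes\cG(W,Z_j),$$
the tensor products being over $D_{Z_{j+k}}$ and $D_{Z_j}$. We define an additive map $\partial_j\colon\cT^n(W,W')\to N_j$ as follows. Let $i=r+j+1$. A monomial $x_n\otimes\cdots\otimes x_1$ is sent to
$$(x_n\cdots x_{i+1})\otimes x_i\otimes(x_{i-1}\cdots x_1)$$
if $1\le i\le n$, the $i$-th arrow of its path is $Z_j\to Z_{j+k}$, and the preceding subpath has weight $\gamma_j$. All other monomials are sent to zero.

Lift $u$ and $v$ to $\tilde u,\tilde v$ in $\cT$, with $\tilde u$ of weight $\gamma_0$, and put $x=\tilde v\otimes f\otimes\tilde u$. Clearly $\partial_0x=v\otimes f\otimes u$. If $\partial_jx\ne0$ for some $j>0$, then there is a path $Z_0\to Z_k\to\cdots\to Z_j$ of length $j$ and weight $\gamma_j\gamma_0^{-1}$. The part of the helix from $Z_0$ to $Z_j$ has the same length and weight but another first arrow, contrary to Lemmas \ref{helix}(2) and \ref{weight}. If $\partial_jx\ne0$ for some $j<0$, then there is a path $Z_j\to Z_{j+k}\to\cdots\to Z_0$ of length $-j$ and weight $\gamma_0\gamma_j^{-1}$, which is excluded in the same way. Thus $\partial_jx=0$ for $j\ne0$.

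Since $vfu=0$, we can by (\ref{mesh}) write $x$ as a finite sum of terms $y\mu_Zz$ with $y,z$ monomials. Let
$$\omega_j\in\cG(\tau^-Z_j,W')\otimes_{D_{Z_j}}\cG(W,Z_j)$$
be the sum of the images of $y\otimes z$ over the terms in which $Z=Z_j$ and $z$ has degree $r+j$ and weight $\gamma_j$. Here $D_{Z_j}$ is identified with $D_{\tau^-Z_j}$ as in (\ref{mesh}). Almost all the $\omega_j$ vanish, and we put $\omega_j=0$ for $j\notin J$.

Write $\sum_a\pi_a\otimes\iota_a$ and $\sum_e\pi'_e\otimes\iota'_e$ for the parts of $\mu_{Z_j}$ passing through $Z_{j+k}$ and through $Z_{j+1}$, respectively, and set
$$\lambda_j(y\otimes z)={\textstyle\sum_a}\,y\pi_a\otimes\iota_a\otimes z\in N_j,\qquad
\rho_j(y\otimes z)={\textstyle\sum_e}\,y\otimes\pi'_e\otimes\iota'_ez\in N_{j+1}.$$
These maps are well defined, because the relation $\mu_Zd=d'\mu_Z$ holds for each part of $\mu_Z$ separately. As $\mu_Z$ vanishes in $\cG$, a term $y\mu_Zz$ contributes to $\partial_jx$ only if position $r+j+1$ is occupied by one of the two factors of $\mu_Z$. In that case $Z=Z_j$ or $Z=\tau Z_{j+k}=Z_{j-1}$. We obtain, for $j\in J$,
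\begin{equation}\label{fox}
\lambda_j(\omega_j)+\rho_{j-1}(\omega_{j-1})=
\begin{cases}v\otimes f\otimes u&\text{if }j=0,\\ 0&\text{if }j\ne0.\end{cases}
\end{equation}

The \emph{support} of an element of a tensor product $P\otimes Q$ over a division ring is the smallest subspace $U$ of $Q$ such that the element lies in $P\otimes U$. Let $U_j\subseteq\cG(W,Z_j)$ be the support of $\omega_j$. The $\iota_a$ are left linearly independent, and $y\pi_a\ne0$ for $y\ne0$ by Lemma \ref{helix}(3). So $\lambda_j$ is induced by an injective linear map on the first factor, and $\lambda_j(\omega_j)$ has support $U_j$. Next, write $\omega_j=\sum y_i\otimes z_i$, with the $y_i$ linearly independent and the $z_i$ a basis of $U_j$. The $y_i\otimes\pi'_e$ are right linearly independent. Hence the support of $\rho_j(\omega_j)$ is the span of the $\iota'_ez_i$, which is $\cG^1(Z_j,Z_{j+1})\,U_j$.

Thus (\ref{fox}) gives $U_j=\cG^1(Z_{j-1},Z_j)\,U_{j-1}$ for $j\ne0$, where the right side is zero if $j-1\notin J$. It follows that $U_j=0$ for all $j<0$. Since $v\otimes f\ne0$, we then get $U_0=D_Xu$. As $U_j=0$ for large $j$, there is some $j\ge k$ such that $g_j\cdots g_1u=0$ for all $g_i\in\cG^1(Z_{i-1},Z_i)$. Applying Lemma \ref{torsion} repeatedly to the last $k$ factors, we may take $j=k$. In particular, $\bar bu=0$.
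\end{proof}

\medskip

\noindent{\sc Example.} Let $A$ be given by arrows $\alpha,\beta\colon1\to2$ and $\delta\colon2\to3$, with $\delta\beta=0$. Then $\rad P_1=P_2\oplus S_2$, and the preprojective component contains the almost split sequences
$$0\to S_3\to P_2\to S_2\to0,\qquad 0\to P_2\to S_2\oplus P_1\to P_1/S_3\to0.$$
The monic arrow $P_2\to P_1$ has the bypass $P_2\to S_2\to P_1$. Every composite along $S_3\to P_2\to P_1\to P_1/S_3$ is zero, while no composite along a proper subpath is. As Proposition \ref{key} predicts, the bypass annihilates the map $S_3\to P_2$.

\section{The depth of a composite}

In this section we pass from $\cG$ back to $\mmod A$. Until the end of the proof of Theorem \ref{main}, let $c\ge1$, and let $\Oa$ be a convex subquiver of $\GaA$ with no oriented cycle of length less than $c$.

Fix $W\in\Oa$. For $X\in\Oa$ and $n\ge0$, put
$$M_n(X)=\cG^n(W,X),\qquad V_n(X)=\rad^n(W,X)/\rad^{n+c}(W,X).$$
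By (\ref{modcat}), $\rad(X,X)=\rad^c(X,X)$. So $V_n(X)$ is a left $D_X$-vector space, and the projection $V_n(X)\to M_n(X)$ is linear.

Let $X\to Y$ be an arrow of $\Oa$. Every $f\in\Hom(X,Y)$ is radical, and so induces a map $V_n(X)\to V_{n+1}(Y)$, which is zero if $f\in\rad^{c+1}(X,Y)$. The bypasses of the arrow lie in $\Oa$, and by (\ref{modcat}) and Lemma \ref{parallel},
\begin{equation}\label{span}
\text{the composites along bypasses generate }\rad^2(X,Y)\text{ modulo }\rad^{c+1}(X,Y).
\end{equation}
Let $K_n(X,Y)$ be the $D_X$-subspace of those $m\in M_n(X)$ such that $\bar bm=0$ for every composite $b$ along a bypass of $X\to Y$. Let $B_{n+1}(X,Y)$ be the $D_Y$-subspace $\rad^2(X,Y)V_n(X)$ of $V_{n+1}(Y)$. It has zero image in $M_{n+1}(Y)$.

\begin{Defn}
A \emph{$c$-lifting of height $N$}, where $0\le N\le\infty$, is a family of $D_X$-linear sections $s\colon M_n(X)\to V_n(X)$ of the projections, for $X\in\Oa$ and $n\le N$, with the following property. For every arrow $X\to Y$ of $\Oa$, and all $n<N$, $f\in\Hom(X,Y)$ and $m\in M_n(X)$, the \emph{defect}
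$$e(f,m)=fs(m)-s(\bar fm)\in V_{n+1}(Y)$$
satisfies these two conditions:
\begin{enumerate}[$(1)$]
\item if the arrow is monic and $m\in K_n(X,Y)$, then $e(f,m)=0$;
\item if the arrow is epic, then $e(f,m)\in B_{n+1}(X,Y)$.
\end{enumerate}
\end{Defn}

There is a unique $c$-lifting of height $0$, and it sends the class of $1_W$ to the class of $1_W$. For $c\ge2$, a $c$-lifting reduces to a $(c-1)$-lifting of the same height.

\begin{Prop}\label{lifting}
The following statements hold for every $W\in\Oa$.
\begin{enumerate}[$(a)$]
\item Every $c$-lifting extends to one of infinite height.
\item Let $s$ be a $c$-lifting of infinite height, let $m\in M_n(X)$, and let $h\colon X\to X'$ be a composite along a path of length $j$ in $\Oa$. If $\bar hm=0$, then $hs(m)=0$ in $V_{n+j}(X')$.
\item If $h$ is a composite along a path of length $j$ in $\Oa$ starting at $W$, and $\bar h=0$, then $h\in\rad^{j+c}$.
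\end{enumerate}
\end{Prop}

\begin{proof}
We use induction on $c$. For $c=1$ we have $V_n=M_n$, and there is nothing to prove. Let $c\ge2$, and assume the proposition for $c-1$. The third statement follows from the first two, by taking for $m$ the class of $1_W$.

\smallskip

We begin with $(b)$. Write $h=h_j\cdots h_1$ with $h_i\colon X_{i-1}\to X_i$ irreducible, and put $m_i=\bar h_i\cdots\bar h_1m$ and $v_i=h_j\cdots h_{i+1}$. Since $m_j=0$, we have
$$hs(m)={\textstyle\sum_{i=1}^j}\,v_i\,e(h_i,m_{i-1}).$$
We show that each term vanishes. We may assume that $m_{i-1}\ne0$, and we have $\bar v_i\bar h_im_{i-1}=0$.

Suppose that $X_{i-1}\to X_i$ is monic. If $\bar v_i\ne0$, then $m_{i-1}\in K_{n+i-1}(X_{i-1},X_i)$ by Proposition \ref{key}(1), so the defect is zero. If $\bar v_i=0$, then $v_i\in\rad^{j-i+c-1}$ by the induction hypothesis. The defect is represented by a map in $\rad^{n+i+1}$, so the term is represented by a map in $\rad^{n+j+c}$.

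Suppose that $X_{i-1}\to X_i$ is epic, and let $b$ be a composite along a bypass of length $k$. By Proposition \ref{key}(2), $\bar v_i\bar b=0$. The induction hypothesis gives
$$v_ib\in\rad^{j-i+k+c-1}\subseteq\rad^{j-i+1+c}.$$
In view of (\ref{span}), $v_i$ annihilates $B_{n+i}(X_{i-1},X_i)$, which contains the defect. This proves $(b)$.

\smallskip

For $(a)$, it suffices to extend a $c$-lifting $s$ of finite height $N$ to height $N+1$. We first observe, for every arrow $X\to Y$ of $\Oa$, that
\begin{equation}\label{kill}
\rad^2(X,Y)\,s(m)=0\ \text{ in }V_{N+1}(Y),\quad\text{for all }m\in K_N(X,Y).
\end{equation}
Indeed, the reduction of $s$ extends to a $(c-1)$-lifting of infinite height. Let $b$ be a composite along a bypass of length $k$. By $(b)$ for $c-1$, the composite of $b$ with a representative of $s(m)$ lies in $\rad^{N+k+c-1}\subseteq\rad^{N+1+c}$. So (\ref{kill}) follows from (\ref{span}).

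Fix $Y\in\Oa$. For each arrow $X\to Y$ of $\Oa$, put
$$F_X=\begin{cases}\cG^1(X,Y)\otimes_{D_X}K_N(X,Y)&\text{if the arrow is monic,}\\
\cG^1(X,Y)\otimes_{D_X}M_N(X)&\text{if the arrow is epic.}\end{cases}$$
In the monic case, (\ref{kill}) shows that $\bar f\otimes m\mapsto fs(m)$ defines a $D_Y$-linear map $\varphi_X\colon F_X\to V_{N+1}(Y)$. In the epic case, the same rule defines a linear map to $V_{N+1}(Y)/B_{N+1}(X,Y)$, and we let $\varphi_X$ be any linear lift of it to $V_{N+1}(Y)$. Put $F=\bigoplus F_X$ and $\varphi=\sum\varphi_X$, and let $L$ be the kernel of the multiplication map $p\colon F\to M_{N+1}(Y)$.

It is enough to choose the lifts so that $\varphi(L)=0$. For then $\varphi$ induces a linear section over $p(F)$, and any extension of it to a linear section over $M_{N+1}(Y)$ satisfies both conditions on the defects.

We may assume that $L\ne0$. By (\ref{layers}), $N\ge1$, the module $Y$ is not projective, and $M_{N-1}(Z)\ne0$ for $Z=\tau Y$. So $Z$ is a successor of $W$, and the mesh ending at $Y$ lies in $\Oa$. In the notation of (\ref{layers}), a non-zero element of $L$ has the form
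$$\xi={\textstyle\sum_a}\,\bar\pi_a\otimes\bar\iota_am,\qquad 0\ne m\in M_{N-1}(Z),$$
where $\bar\iota_am\in K_N(X_a,Y)$ whenever $X_a\to Y$ is monic. Let $B$ be the sum of the $B_{N+1}(X,Y)$ over the epic arrows $X\to Y$. We claim that $\varphi(\xi)\in B$. Since $\sum\pi_a\iota_a=0$, we have
$$\varphi(\xi)\equiv{\textstyle\sum_a}\,\pi_as(\bar\iota_am)=-{\textstyle\sum_a}\,\pi_a\,e(\iota_a,m)\pmod B.$$

Fix $a$, and let $b=g_k\cdots g_1$ be a composite along a bypass $Z\to Z_1\to\cdots\to X_a$ of $Z\to X_a$. Its forward rotation is a bypass of $Z_1\to Y$. If this last arrow is monic, then $\bar g_1m\in K_N(Z_1,Y)$, because $\bar g_1$ is a left linear combination of the $\bar\iota_{a'}$ with $X_{a'}=Z_1$. In that case $\bar\pi_a\bar g_k\cdots\bar g_2(\bar g_1m)=0$, and Lemma \ref{torsion} gives $\bar bm=0$.

If $Z\to X_a$ is monic, then $Z_1\to Y$ is monic for every bypass, by Lemma \ref{helix}(1). Hence $m\in K_{N-1}(Z,X_a)$, and $e(\iota_a,m)=0$. If $Z\to X_a$ is epic, then $\bar bm\ne0$ by the dual of Lemma \ref{helix}(3). Hence $Z_1\to Y$ is epic for every bypass. As $\pi_ag_k\cdots g_2\in\rad^2(Z_1,Y)$, we get
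$$\pi_ab\,V_{N-1}(Z)\subseteq B_{N+1}(Z_1,Y)\subseteq B.$$
By (\ref{span}), $\pi_aB_N(Z,X_a)\subseteq B$, and so $\pi_ae(\iota_a,m)\in B$. This proves the claim.

Since $D_Y$ is a division ring, we can now write $\varphi|_L=\sum\psi_X$ with linear maps $\psi_X\colon L\to B_{N+1}(X,Y)$. Here $X\to Y$ runs through the epic arrows having a bypass, since $B_{N+1}(X,Y)=0$ for the other ones. For such an arrow, $Z\to X$ belongs to the helix of the bypass. By the dual of Lemma \ref{helix}(3), $\bar\iota_am\ne0$ whenever $m\ne0$ and $X_a=X$. So the projection $L\to F_X$ is injective, and $\psi_X$ factors through a linear map $\psi'_X\colon F_X\to B_{N+1}(X,Y)$. Replacing each of these $\varphi_X$ by $\varphi_X-\psi'_X$, we achieve $\varphi(L)=0$.
\end{proof}

Our main result follows at once.

\begin{Theo}\label{main}
Let $A$ be an artin algebra, and let $\Oa$ be a convex subquiver of $\GaA$ with no oriented cycle of length less than $c$. Every composite along a path of length $n$ in $\Oa$ has depth either $n$ or at least $n+c$.
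\end{Theo}

\begin{proof}
If a composite $h$ does not have depth $n$, then $\bar h=0$, and the last statement of Proposition \ref{lifting} applies.
\end{proof}

\begin{Cor}\label{acyclic}
Let $A$ be an artin algebra, and let $\mathcal C$ be an acyclic component of $\GaA$. Every composite along a path of length $n$ in $\mathcal C$ has depth $n$ or lies in the infinite radical. If $\mathcal C$ is generalized standard, then the composite has depth $n$ or is zero.
\end{Cor}

\begin{proof}
Theorem \ref{main} applies to $\mathcal C$ for every $c$.
\end{proof}

The last assertion covers the preprojective and the preinjective components, as well as the connecting components of tilted algebras. In these components, all factorizations of a non-zero map into irreducible maps between indecomposable modules therefore have the same length, although parallel paths need not.

\medskip

Over a perfect field, the hypothesis on the cycles can be localized. We use the following result of Chaio, Le Meur and Trepode; see \cite[Section 3]{CLT2}. We recall their construction.

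\begin{Lemma}\label{zero}
Let $A$ be a finite dimensional algebra over a perfect field, and let $h_i\colon X_{i-1}\to X_i$ be irreducible maps between modules in $\ind A$ with $h_n\cdots h_1\in\rad^{n+1}$. Then there are maps $f_i$ with $h_i-f_i\in\rad^2(X_{i-1},X_i)$ and $f_n\cdots f_1=0$.
\end{Lemma}

\begin{proof}
For each $i\ge0$ and $X\in\ind A$, we choose a subalgebra $D_{X,i}$ of $\End(X)$ complementary to the radical. For each arrow $X\to Y$, we choose a $D_{Y,i+1}$-$D_{X,i}$-subbimodule $E_i(X,Y)$ of $\Hom(X,Y)$ complementary to $\rad^2(X,Y)$. Such complements exist by separability. The $D_{X,0}$ are arbitrary, and so are $D_{Y,i+1}$ and the $E_i(X,Y)$ if $i=0$ or $Y$ is projective.

Otherwise, let $Z=\tau Y$. Left bases of the $E_{i-1}(Z,X)$ are the components $\iota_a$ of a minimal left almost split map $Z\to\bigoplus X_a$. This map commutes with $D_{Z,i-1}$, which acts on the target by matrices over the $D_{X,i}$. Let $(\pi_a)\colon\bigoplus X_a\to Y$ be a cokernel. We take for $D_{Y,i+1}$ the induced image of $D_{Z,i-1}$ in $\End(Y)$, and for $E_i(X,Y)$ the sum of the $\pi_aD_{X,i}$ with $X_a=X$.

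Lifting the $i$-th factor of a monomial to $E_{i-1}$ and composing, we get an additive map $\cT^n(X_0,X_n)\to\Hom(X_0,X_n)$. Since $\mu_Z$ is determined up to a non-zero scalar, this map vanishes on the ideal generated by the $\mu_Z$. By (\ref{mesh}), it annihilates $\bar h_n\otimes\cdots\otimes\bar h_1$. So the lifts $f_i$ of the $\bar h_i$ have the required properties.
\end{proof}

\begin{Theo}\label{local}
Let $A$ be a finite dimensional algebra over a perfect field. Let $h\in\rad^{n+1}$ be a composite along a path $X_0\to\cdots\to X_n$, none of whose modules lies on an oriented cycle in $\GaA$ of length less than $c$. Then $h$ is a sum of maps
$$w_n\cdots w_1,\quad\text{with }w_i\in\rad^{k_i}(X_{i-1},X_i)\text{ and }k_1+\cdots+k_n\ge n+c.$$
In particular, $h$ has depth at least $n+c$.
\end{Theo}

\begin{proof}
Call an arrow \emph{$c$-regular} if every path parallel to it of length between $2$ and $c$ is a bypass. By Lemma \ref{parallel}, it suffices to prove the statement for all paths of $c$-regular arrows. We do so by induction on $c$.

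Choose $f_i$ as in Lemma \ref{zero}. Then $h_i-f_i$ is the sum of a map in $\rad^{c+1}$ and of composites along bypasses. Expand $h=h_n\cdots h_1$ accordingly. The term $f_n\cdots f_1$ is zero, and the terms with a factor in $\rad^{c+1}$ have the required form. Any other term $h'$ is a composite along a path of length $n+t$, with $t\ge1$, obtained by replacing some arrows by bypasses. If $t\ge c$, then $h'$ has the required form too.

Let $t<c$. Making the replacements one at a time, we deduce from the last assertion of Proposition \ref{key} that $h'\in\rad^{n+t+1}$. We check that all arrows of the new path are $(c-t)$-regular. This is clear for those which were not replaced. Let $\alpha$ be an arrow of one of the inserted bypasses, whose length $k$ is at most $t+1$. Let $p$ be a path parallel to $\alpha$ of length $k'$, with $2\le k'\le c-t$. Substituting $p$ for $\alpha$ gives a path of length $k+k'-1\le c$ parallel to one of the original arrows. This path is a bypass, and its modules are pairwise distinct by Lemma \ref{helix}(2) or its dual. Hence $p$ is a bypass of $\alpha$.

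The induction hypothesis now expresses $h'$ as a sum of products along the new path, with total exponent at least $(n+t)+(c-t)$. Grouping the factors between $X_{i-1}$ and $X_i$ gives the required form.
\end{proof}

\medskip

\noindent{\sc Example.} The bound in Theorems \ref{main} and \ref{local} is attained for all $n\ge2$ and $c\ge3$. Let $A$ be the representation-finite string algebra $A(n,c-3)$ of Chust and Coelho; see \cite[Section 2]{ChC}. Its quiver is a line with a loop $\alpha$ at a vertex $1$, and $\alpha^2=0$. They exhibit a composite of $n$ irreducible maps of depth $n+c$, and a sectional path of length $c$ from the projective module $P_1$ to itself.

We verify that $\GaA$ has no oriented cycle of length less than $c$. Unwinding the loop gives a Galois covering $\tilde A$ with group $\mathbb Z$ whose quiver is a tree. The Auslander-Reiten quiver of $\tilde A$ is simply connected, and $\GaA$ is its quotient by $\mathbb Z$; see \cite{BG,Gab}. So the former carries an integer-valued function which increases by one along each arrow. A generator of $\mathbb Z$ shifts this function by a constant $d$, and $d$ divides the length of every oriented cycle in $\GaA$. The above sectional path lifts to a sectional path, and thus gives a non-zero map, between two distinct lifts of $P_1$. As $\alpha^2=0$, these lifts differ by a generator of $\mathbb Z$. Hence $|d|=c$.

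\medskip

To deal with directing modules, we need to control the infinite radical along a single arrow.

\begin{Lemma}\label{infinite}
Let $A$ be an artin algebra. If $X\to Y$ is an arrow of $\GaA$ between directing modules, then $\rad^\infty(X,Y)=0$.
\end{Lemma}

\begin{proof}
By duality, we may assume that the arrow is monic. Suppose that $\rad^\infty(X,Y)\ne0$. If $Z\to E$ is minimal left almost split, then every map in $\rad^\infty(Z,Y)$ is induced by a map in $\rad^\infty(E,Y)$. Hence there is an infinite path $X=Z_0\to Z_1\to\cdots$ with $\rad^\infty(Z_j,Y)\ne0$ for all $j$. As $Y$ is directing, $Z_1\ne Y$.

If the path were not sectional, take $j$ minimal with $Z_j=\tau Z_{j+2}$. Lemma \ref{shift} would give a path from $Y$ to $Z_{j+2}$, and so a cycle of non-zero radical maps through $Y$. Thus the path is sectional, and Lemma \ref{shift} gives a path from $Y$ to each $\tau^-Z_i$. Since $Y$ is directing, $\Hom(\tau^-Z_i,Z_j)=0$ for all $i,j$.

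By \cite[Lemma 2]{Sko}, a family of pairwise non-isomorphic indecomposable modules $M_i$ with $\Hom(M_i,\tau M_j)=0$ for all $i,j$ has at most as many members as there are simple modules. So some module $Z$ equals $Z_j$ for infinitely many $j$. By (\ref{ARq}), $\Hom(X,Z)$ contains maps of arbitrarily large finite depth, contrary to (\ref{modcat}).
\end{proof}

\begin{Theo}\label{directing}
Let $A$ be a finite dimensional algebra over a perfect field. Every non-zero composite of $n$ irreducible maps between directing modules has depth $n$.
\end{Theo}

\begin{proof}
Let $h\in\rad^{n+1}$ be a composite along a path $X_0\to\cdots\to X_n$ of directing modules. By Lemma \ref{infinite}, there is some $N$ with $\rad^N(X_{i-1},X_i)=0$ for all $i$. No $X_i$ lies on an oriented cycle in $\GaA$, so Theorem \ref{local} applies with $c=nN$. In each of the resulting terms some $k_i$ is at least $N$. Hence $h=0$.
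\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} {\sc E. R. Alvares and F. U. Coelho}, ``A note on the composite of two irreducible morphisms,'' Comm. Algebra 37 (2009) 2097--2099.

\bibitem{ARS} {\sc M. Auslander, I. Reiten and S. Smal\o}, ``Representation Theory of Artin Algebras,'' Cambridge Studies in Advanced Mathematics 36 (Cambridge University Press, Cambridge, 1995).

\bibitem{BG} {\sc K. Bongartz and P. Gabriel}, ``Covering spaces in representation-theory,'' Invent. Math. 65 (1982) 331--378.

\bibitem{CCT} {\sc C. Chaio, F. U. Coelho and S. Trepode}, ``On the composite of two irreducible morphisms in radical cube,'' J. Algebra 312 (2007) 650--667.

\bibitem{CG} {\sc C. Chaio and V. Guazzelli}, ``On the radical of the module category of an endomorphism algebra,'' arXiv:1809.06760.

\bibitem{CGS} {\sc C. Chaio, V. Guazzelli and P. Suarez}, ``On cycles of length three,'' arXiv:2102.08216.

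\bibitem{CLT1} {\sc C. Chaio, P. Le Meur and S. Trepode}, ``Degrees of irreducible morphisms and finite-representation type,'' J. London Math. Soc. 84 (2011) 35--57.

\bibitem{CLT2} {\sc C. Chaio, P. Le Meur and S. Trepode}, ``Covering techniques in Auslander-Reiten theory,'' arXiv:1412.0188.

\bibitem{CL} {\sc C. Chaio and S. Liu}, ``A note on the radical of a module category,'' Comm. Algebra 41 (2013) 4419--4424.

\bibitem{CT} {\sc C. Chaio and S. Trepode}, ``The composite of irreducible morphisms in standard components,'' J. Algebra 323 (2010) 1000--1011.

\bibitem{ChC} {\sc V. Chust and F. U. Coelho}, ``Leaps in the depth of compositions of irreducible morphisms,'' arXiv:2507.08094.

\bibitem{CHR} {\sc W. Crawley-Boevey, D. Happel and C. M. Ringel}, ``A bypass of an arrow is sectional,'' Arch. Math. 58 (1992) 525--528.

\bibitem{Fox} {\sc R. H. Fox}, ``Free differential calculus I,'' Ann. of Math. 57 (1953) 547--560.

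\bibitem{Gab} {\sc P. Gabriel}, ``The universal cover of a representation-finite algebra,'' Lecture Notes in Math. 903 (Springer, Berlin, 1981) 68--105.

\bibitem{IT1} {\sc K. Igusa and G. Todorov}, ``Radical layers of representable functors,'' J. Algebra 89 (1984) 105--147.

\bibitem{IT2} {\sc K. Igusa and G. Todorov}, ``A characterization of finite Auslander-Reiten quivers,'' J. Algebra 89 (1984) 148--177.

\bibitem{Liu} {\sc S. Liu}, ``Degrees of irreducible maps and the shapes of Auslander-Reiten quivers,'' J. London Math. Soc. 45 (1992) 32--54.

\bibitem{Sko} {\sc A. Skowro\'nski}, ``Regular Auslander-Reiten components containing directing modules,'' Proc. Amer. Math. Soc. 120 (1994) 19--26.

\end{thebibliography}

\end{document}
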